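\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=32mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\wR}{\widetilde{R}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}

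\title{Prismatic cohomology over a ramified base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a finite extension of $\Qp$. We prove finiteness and comparison theorems for the cohomology of the $E$-typical prismatic site, which is defined over arbitrarily ramified bases. For a smooth proper formal scheme over a Noetherian prism, the cohomology of any crystal is a perfect complex on the analytic generic fiber of the prism. Frobenius descent and the Hodge--Tate and crystalline comparisons hold up to torsion that is bounded in each degree. Over the Lubin--Tate prism we obtain a cohomological construction of the $(\phi,\Gamma)$-modules of Kisin and Ren. The passage to the generic fiber is necessary: if $E\ne\Qp$, the cohomology of a smooth proper formal scheme of positive dimension over a Breuil--Kisin prism is never finitely generated, even after inverting $p$.
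\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $p$ be a prime number. To a bounded prism $(A,I)$ and a smooth formal scheme $X$ over $A/I$, Bhatt and Scholze \cite{BS22} attach a complex $R\Gamma_\prism(X/A)$ of $A$-modules with a Frobenius. It has the following basic properties:
\begin{enumerate}[label=(\arabic*)]
\item Modulo $I$, its cohomology sheaves are sheaves of differential forms. Hence it is perfect if $X$ is proper. Its Frobenius is an isomorphism after inverting $I$, and for $I=(p)$ it recovers crystalline cohomology (Theorem 1.8 of \cite{BS22}). For versions with coefficients, see Tian \cite{Tia21}, Guo--Reinecke \cite{GR24} and Ogus \cite{Ogu22}.
\item Over the Breuil--Kisin prism it gives a geometric construction of the modules that Kisin \cite{Kis06} attaches to crystalline representations.
\end{enumerate}

A ramified discrete valuation ring has no $\delta$-structure, so it cannot serve as the base $A$. In the crystalline theory, Berthelot handles ramified bases by divided powers of higher level, and relates the levels by Frobenius descent \cite{Ber00}. Li \cite{Li21} constructed prismatic and $q$-crystalline sites of higher level and proved Frobenius descent for them. These sites still require a $\delta$-structure, and the case of a ramified base was left open there.

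Ito (Section 2.2 of \cite{Ito23}) records Li's suggestion to use $\delta_E$-structures for this purpose. Here $E$ is a finite extension of $\Qp$ with uniformizer $\pi$ and residue field $\mathbf F_q$, and one lifts the $q$-th power map modulo $\pi$. The resulting $E$-typical prisms were introduced by Marks \cite{Mar25} and Ito \cite{Ito23}. Their coefficient objects behave well:
\begin{enumerate}[label=(\arabic*),start=3]
\item Laurent $F$-crystals are equivalent to $\cO_E$-local systems, and the Frobenius invariants of their cohomology compute \'etale cohomology \cite{Mar25}.
\item $F$-crystals over the ring of integers of a $p$-adic field are equivalent to lattices in the $E$-crystalline representations of Kisin--Ren \cite{KR09} (Pham \cite{Pha23}).
\end{enumerate}
To our knowledge, no analog of (1) or (2) was known for $E\neq\Qp$.

This article determines what becomes of (1) and (2). Let $(A,(d))$ be an $E$-typical prism, let $X$ be smooth of relative dimension $r$ over $A/d$, and let $M$ be a crystal of finite projective modules on the $E$-typical prismatic site of $X$. No Frobenius structure on $M$ is assumed, and there is no restriction on $p$, $r$ or $E$. We prove the following results.
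\begin{enumerate}[label=(\Alph*)]
\item The Hodge--Tate comparison holds up to bounded torsion in each degree. Integrally it fails whenever $E\ne\Qp$ and $r\ge1$ (Theorem \ref{th:ht}).
\item If $A$ is Noetherian and $X$ is proper, the cohomology of $M$ is a perfect complex of amplitude $[0,2r]$ on the analytic generic fiber of $\Spf A$ (Theorem \ref{th:fin}).
\item On the generic fiber, the cohomology of $\phi^*M$ is the Frobenius pullback of that of $M$ away from $d=0$ (Theorem \ref{th:frob}). On each bounded part of the generic fiber, a sufficiently high Frobenius pullback is crystalline cohomology (Theorem \ref{th:crys}).
\item Over the Lubin--Tate prism, the $i$-th cohomology of the structure sheaf is the Kisin--Ren $(\phi,\Gamma)$-module of $H^i_{\rm crys}$ with its Hodge filtration. The analogous statement holds for every Frobenius lift of the open disc fixing the origin (Theorem \ref{th:kr}).
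\item If $E\ne\Qp$, the cohomology of $\mathbf P^1$ is not perfect over any nonzero prism. Over a Breuil--Kisin prism, the cohomology of every proper $X$ with $r\ge1$ fails to be finitely generated even over $A[1/p]$ (Theorem \ref{th:fail}).
\end{enumerate}
Thus $E$-typical prisms do give a cohomology theory over a ramified base, and (E) shows that (B) has no integral refinement.

The obstacle is the following. Modulo $d$, the site is locally governed by the kernel of Frobenius on the ramified Witt vectors. For $E=\Qp$ this is the divided power group $\Ga^\sharp$, which satisfies the Poincar\'e lemma. For all other $E$ its cohomology contains infinitely generated torsion. So one cannot prove finiteness or comparison by reduction modulo $(\pi,d)$, as is done in (1).

The article is organized as follows. In Section 1, we describe the cohomology of a crystal locally as that of a commutative group $G^r$, acting through a single character with values in a ring of operators. For $E=\Qp$, the group $G$, its logarithm and the use of Witt vectors to describe prismatic envelopes are due to Drinfeld \cite{Dri21} and Bhatt--Lurie \cite{BL22a,BL22b}.

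In Section 2, we prove a substitute for the Poincar\'e lemma. It controls the cohomology of a character under an isogeny of groups, with bounds that do not depend on the coefficient module (Proposition \ref{pr:key}). In Section 3, we show that $G$ is isogenous to $\Ga^\sharp$ over each bounded part of the generic fiber, and we study the effect of Frobenius on its characters.

In Section 4, we deduce (A) and (B). In Section 5, we prove (C). In Section 6, we compare the $E$-typical site with the site of Bhatt--Scholze and prove (D) and (E).

\section{The \textit{E}-typical prismatic site}

In this section, we recall the site and give a local description of the cohomology of a crystal.

Write $\cO=\cO_E$, and let $e_E$ and $f_E$ be the ramification index and the residue degree of $E$. By a $\delta$-ring we mean an $\cO$-algebra with a $\delta_E$-structure in the sense of \cite{Mar25,Ito23}. Its Frobenius is $\phi(a)=a^q+\pi\delta(a)$. Let $W$ be the ring scheme of ramified Witt vectors, with ghost components $w_k(z)=\sum_{i\le k}\pi^iz_i^{q^{k-i}}$ and operators $F,V$. We have $FV=\pi$ and $V(a)b=V(aFb)$. A $\delta$-ring $C$ has a $\delta$-map $s:C\to W(C)$ with $w_ks=\phi^k$, and $\cO$-algebra maps $C\to S$ correspond to $\delta$-maps $C\to W(S)$.

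\begin{defi}
A \emph{prism} $(A,d)$ is a $\delta$-ring $A$ with a nonzerodivisor $d$ such that $\delta(d)$ is a unit, $A$ is $(\pi,d)$-adically complete and $A/d$ has bounded $\pi$-power torsion.

Let $X$ be a quasi-compact separated $\pi$-adic formal scheme, smooth of relative dimension $r$ over $A/d$. The objects of the \emph{$E$-typical prismatic site} $(X/A)_{\prism_E}$ are the prisms $(C,d)$ over $A$ with a map $\Spf(C/d)\to X$ over $A/d$. Covers are the $(\pi,d)$-completely faithfully flat maps. A \emph{crystal} $M$ is a family of finite projective $C$-modules $M(C)$ compatible with base change. We write $R\Gamma_E(X/A,M)$ for its cohomology, and we omit $M$ if it is the structure sheaf $\cO_\prism$.
\end{defi}

We fix $A$, $X$ and $M$ as above, and we put $\xi=s(d)\in W(A)$ and $d_k=\phi^k(d)$.

\begin{rem}
We use the following elementary facts (Lemmas 2.18, 3.5 and 3.7 of \cite{BS22}; see Section 2 of \cite{Ito23} for general $E$). If a $\delta$-map of prisms sends $d$ into $(d')$, then the image of $d$ generates $(d')$. A derived complete and completely flat $\delta$-algebra over a prism is a prism. A $\delta$-structure extends uniquely to a completely \'etale algebra, and algebra maps from the latter to complete $\delta$-algebras are $\delta$-maps.

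If $N$ is an $A$-module killed by a power of $(\pi,d)$, then by flat descent $M\otimes_AN$ is a sheaf without higher cohomology on any object. So its cohomology is the derived limit of its sections.
\end{rem}

\begin{defi}
An $\cO$-algebra is called \emph{$\pi$-adic} if it is $\pi$-torsion free and $\pi$-adically complete. A \emph{coefficient ring} is a $\pi$-adic $A$-algebra $B$ in which $d$ is nilpotent modulo $\pi$. For such $B$ we put
\[
R\Gamma_E(X/A,M)_B=R\varprojlim_k R\Gamma((X/A)_{\prism_E},M\otimes_AB/\pi^k).
\]
We write $\phi^m_*B$ for the ring $B$ with its $A$-algebra structure composed with $\phi^m$.
\end{defi}

The basic example is the $\pi$-adic completion $B_n$ of $A[d^n/\pi]\subseteq A[1/\pi]$. Every coefficient ring is an algebra over some $B_n$. If $A$ is Noetherian, the \emph{generic fiber} of $\Spf A$ is the increasing union of the affinoid spaces with rings $B_n[1/\pi]$. For $A=\cO[[x]]$ and $d$ Eisenstein, it is the open unit disc.

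\begin{lem}\label{lm:flat}
Over an $A$-algebra in which $\pi$ and $d$ are nilpotent, consider the morphisms
\[
F:W\to W,\qquad \mathbf A^1\times W\to W,\quad (T,z)\mapsto[T]-\xi z.
\]
For both, the coordinate ring of the source is free over that of the target, with basis the monomials $\prod z_i^{a_i}$ $(0\le a_i<q)$.
\end{lem}
\begin{proof}
The coordinate rings are flat over the base, so we may reduce modulo $(\pi,d)$. Then $F$ raises each coordinate to the $q$-th power. Moreover $\xi=V(\eta)$, and $\eta$ is a unit because $\eta_0=\delta(d)$. So the second map is $(T,z)\mapsto[T]+V(-\eta Fz)$, which is $\mathrm{id}\times F$ followed by an isomorphism.
\end{proof}

\begin{con}\label{con:env}
Let $C$ be a prism over $A$ and let $c\in C$. Put $\delta(T)=0$. Let $C\{\frac{T-c}d\}$ be the completed quotient of $C[T]\{z\}$ by the $\delta$-ideal generated by $T-c-dz$. Its points in a $C$-algebra $S$ with $\pi,d$ nilpotent are the pairs $(T,z)\in S\times W(S)$ with $[T]-\xi z=s(c)$. By Lemma \ref{lm:flat}, it is topologically free over $C$. So it is a prism that covers $C$. It is the universal prism over $C$ with an element $T\equiv c\pmod d$ such that $\delta(T)=0$.

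In particular, $G=\Spf A\{\frac{u-1}d\}$ is a commutative group:
\[
G(S)=\{(u,z)\in S^\times\times W(S):[u]=1+\xi z\},\qquad (u,z)(u',z')=(uu',z+z'+\xi zz').
\]
\end{con}

An affine open $U=\Spf R$ of $X$ is \emph{framed} if it is given an \'etale map $(T_1,\dots,T_r)$ to $\Gm^r$. Such opens cover $X$. Let $\wR$ be the completely \'etale lift of $R$ over $A[T_1^{\pm1},\dots,T_r^{\pm1}]^\wedge$, with $\delta(T_j)=0$. We write $C^\bullet(G,L)$ for the completed standard cochain complex of a representation $L$ of a group $G$.

\begin{prop}\label{pr:local}
Let $N$ run over the $A$-modules killed by a power of $(\pi,d)$.
\begin{enumerate}
\item For framed $U$, the group $G^r$ acts on $\wR$ by $T_j\mapsto u_jT_j$, trivially modulo $d$, and it acts semilinearly on $M(\wR)$. The cohomology of $M\otimes N$ on $(U/A)_{\prism_E}$ is computed by $C^\bullet(G^r,M(\wR)\otimes_AN)$.
\item There is a complex $Q$ of complete and completely flat $A$-modules, in degrees $\geq0$, such that $Q\otimes_AN$ computes the cohomology of $M\otimes N$ on $(X/A)_{\prism_E}$.
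\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be an object over $U$, and let $c_j\in C$ lift the image of $T_j$. A morphism $\wR\to C$ is the same as a choice of elements congruent to the $c_j$ and killed by $\delta$. So the coproduct of $C$ and $\wR$ is obtained by applying Construction \ref{con:env} $r$ times, and it covers $C$. Hence $\wR$ covers the final object. Taking ratios of the coordinates identifies its \v Cech nerve with $\wR\hot\cO(G^r)^{\hot\bullet}$. This proves 1.

For 2, take a finite framed cover $(U_i)$ of $X$ and evaluate $M$ on the \v Cech nerve of $\prod_i\wR_i$. Since $X$ is separated, the terms of this nerve are built from affine open immersions and Construction \ref{con:env}. So they are completely flat.
\end{proof}

\begin{rem}\label{rem:bc}
Thus $R\Gamma_E(X/A,M)_B$ is the termwise completed tensor product $Q_B=Q\hot_AB$. If $A$ is regular of finite dimension, this is the derived completed base change of $R\Gamma_E(X/A,M)$. Also, if $A\to A'$ is a map of prisms and $B$ is a coefficient ring for $A'$, then $R\Gamma_E(X/A,M)_B=R\Gamma_E(X_{A'}/A',M)_B$, because the nerve commutes with base change.
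\end{rem}

Fix a coefficient ring $B$ and put $\fm=(\pi,d)B$.

\begin{lem}\label{lm:inv}
Let $k\ge1$. If $n$ is large enough, the following holds for every framed $U=\Spf R$.
\begin{enumerate}
\item For $a\in R$, the $q^n$-th powers of the lifts of $a$ define a global section $\tau(a)$ of $\cO_\prism\otimes B/\pi^k$ on $(U/A)_{\prism_E}$.
\item The relative Frobenius $R_n:=\wR\otimes_{A,\phi^n}B/\pi^k\to\wR\otimes_AB/\pi^k$ is finite, and its image is $G^r$-invariant. If $\tilde a\in\wR$ lifts $a$, the image of $\tilde a\otimes1$ is $\tau(a)+\pi y$ with $y$ invariant.
\end{enumerate}
\end{lem}
\begin{proof}
The ideal $\fm$ contains $p$ and is nilpotent in $B/\pi^k$. So there is $n_0$ such that, in any $B/\pi^k$-algebra, elements congruent modulo $\fm$ have the same $q^{n_0}$-th power. Take $n\ge n_0+k$. Then 1 is clear. If $a_i$ are the components of $s(\tilde a)$, then $\phi^n(\tilde a)\equiv\sum_{i<k}\pi^ia_i^{q^{n-i}}\pmod{\pi^k}$. Each $a_i^{q^{n-i}}$ is invariant, since the action is trivial modulo $d$. Finiteness can be checked modulo $\fm$.
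\end{proof}

\begin{con}\label{con:char}
Let $L=M(\wR)\hot_AB$. Choose a topological basis $(e_\alpha)$ of $\cO(G^r)$, and write the coaction on $L$ as $v\mapsto\sum\partial_\alpha(v)e_\alpha$. The operators $\partial_\alpha$ commute, because $G^r$ is commutative. Let $\Lambda$ be their bicommutant in $\End_B(L)$. It is a commutative, closed and $\pi$-saturated subalgebra, so it is $\pi$-adic.

By Lemma \ref{lm:inv}, the coaction modulo $\pi^k$ is linear over a ring over which $L/\pi^k$ is finite. So almost all $\partial_\alpha$ lie in $\pi^k\Lambda$. Therefore $\chi=\sum\partial_\alpha e_\alpha$ is a character $G^r_\Lambda\to\Gm$, and $G^r$ acts on the $\Lambda$-module $L$ through $\chi$.
\end{con}

\section{Cohomology of commutative groups up to isogeny}

In this section, we prove the substitute for the Poincar\'e lemma. Here $B$ is any $\pi$-adic ring. A \emph{group} is a commutative affine $\pi$-adic formal group scheme over $B$ with topologically free coordinate ring, and the letter $G$ denotes any group. A \emph{torsion module} is a module killed by a power of $\pi$.

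Let $\Ga^\sharp$ be the divided power hull of $0$ in $\Ga$, with coordinate $x$. For a torsion module $N$ with trivial action, the Poincar\'e lemma gives
\begin{equation}\label{eq:poinc}
H^i((\Ga^\sharp)^r,N)=N\otimes_B\textstyle\bigwedge^i(Bx_1\oplus\dots\oplus Bx_r).
\end{equation}

\begin{defi}
A homomorphism $f:H\to G$ of groups is an \emph{isogeny} if there is a homomorphism $g:G\to H$ such that $fg$ and $gf$ are multiplication by a power $\nu$ of $q$. A group has \emph{rank $r$} if it is isogenous to $(\Ga^\sharp)^r$.

A map of complexes is an \emph{isogeny} if each cohomology group of its cone is killed by a power of $\pi$. A complex $Z$ of modules over a $\pi$-adic ring is \emph{negligible} if for each $i$ one power of $\pi$ kills $H^i(Z\otimes N)$ for all torsion modules $N$.
\end{defi}

\begin{lem}\label{lm:nak}
Let $Z$ be a complex of $\pi$-torsion free, $\pi$-adically complete $B$-modules. If $\pi^cH^i(Z/\pi^{c+1})$ is zero, so is $\pi^cH^i(Z)$. If $B$ is Noetherian and the former is finitely generated, so is the latter.
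\end{lem}
\begin{proof}
Put $H=H^i(Z)$. Then $\pi^cH/\pi^{c+1}H$ embeds in $\pi^cH^i(Z/\pi^{c+1})$. Apply Nakayama's lemma to the derived complete module $\pi^cH$.
\end{proof}

The next two lemmas adapt classical arguments from the cohomology of abelian groups.

\begin{lem}\label{lm:triv}
If $f:H\to G$ is an isogeny, the cone of $f^*:C^\bullet(G,B)\to C^\bullet(H,B)$ is negligible.
\end{lem}
\begin{proof}
Let $N$ be a torsion module with trivial action. We first show that $n\mapsto[n]^*\in\End H^i(G,N)$ is polynomial of degree $\le i$. For $S\subseteq\{1,\dots,i+1\}$, let $p_S$ be the projection of $G\times G^{i+1}$ onto the subgroup $G\times G^S$. By the Eilenberg--Zilber theorem, $\sum_S(-1)^{|S|}p_S^*$ factors through a tensor product in which $i+1$ factors are the positive degree part of the normalized complex of $G$. So it vanishes on $H^i$. Composing with $g\mapsto(g^n,g,\dots,g)$ and with the product map, we get $\sum_S(-1)^{|S|}[n+|S|]^*=0$, as required.

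Hence $i!\,[n]^*=\sum_{j=0}^in^j\epsilon_j$ for some endomorphisms $\epsilon_j$. Since $[\nu^k]^*=([\nu]^*)^k$ for all $k\geq 0$, it follows that
\[
i!\prod_{j=0}^i([\nu]^*-\nu^j)=0.
\]
So $[\nu]^*$ has kernel and cokernel killed by $i!\,\nu^{i(i+1)/2}$. The same holds for $H$, and therefore for $f^*$.
\end{proof}

Let $\Lambda$ be a $\pi$-adic $B$-algebra, and let $\chi\in\cO(G)\hot\Lambda$ be a character of $G_\Lambda$. We write $C^\bullet(G,\chi)$ for the cochain complex of $\Lambda$ with the action $\chi$. Let $J_\chi\subseteq\Lambda$ be the ideal of all $\partial(\chi-1)$, where $\partial:\cO(G)\hot\Lambda\to\Lambda$ is $\Lambda$-linear. It contains the coefficients of $\chi-1$ in a topological basis.

\begin{lem}\label{lm:htpy}
Elements of $J_\chi$ act null-homotopically on $C^\bullet(G,\chi)$. For a homomorphism $f:H\to G$, elements of $J_{\chi f}$ act null-homotopically on the cone of $f^*:C^\bullet(G,\chi)\to C^\bullet(H,\chi f)$.
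\end{lem}
\begin{proof}
For a point $g$ of $G$, the formula
\[
(h_gc)(g_1,\dots,g_{n-1})=\sum_{j=0}^{n-1}(-1)^jc(g_1,\dots,g_j,g,g_{j+1},\dots,g_{n-1})
\]
defines a null-homotopy of $\chi(g)-1$. Take the universal point and apply $\partial$ in the variable $g$. For a form $\partial$ on $\cO(H)\hot\Lambda$, the homotopies attached to $\partial$ and to $\partial\circ f^*$ commute with $f^*$. So they define a homotopy on the cone.
\end{proof}

\begin{prop}\label{pr:key}
Let $G$ be a group of rank $r$, and let $\chi$ be a character of $G_\Lambda$.
\begin{enumerate}
\item For each $i$ there is $c$ with the following properties for every torsion $\Lambda$-module $N$, on which $G$ acts through $\chi$. If $i>r$, then $\pi^cH^i(G,N)=0$. If $N$ is a finite module over a Noetherian $B$-algebra $R$ and the action of $G$ is $R$-linear, then $\pi^cH^i(G,N)$ is finite over $R$.
\item If $\chi$ is nontrivial over every nonzero $\pi$-adic $\Lambda$-algebra, then $C^\bullet(G,\chi)$ is negligible.
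\item Let $f:H\to G$ be an isogeny. Suppose that $\chi$ is trivial over every $\pi$-adic $\Lambda$-algebra over which $\chi f$ is trivial. Then the cone of $f^*:C^\bullet(G,\chi)\to C^\bullet(H,\chi f)$ is negligible.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with two observations.

(a) Let $\varepsilon:(\Ga^\sharp)^r\to G$ be an isogeny, with $\varepsilon\varepsilon'=[\nu]$. The character $\chi\varepsilon$ has the form $\exp(\sum\lambda_jx_j)$ with $\lambda_j\in\Lambda$. Suppose that $\chi\equiv1$ modulo $(a_1,\dots,a_l,\pi\nu)$, where $a_j\in\Lambda$. Then, for every $k$,
\[
\nu(\chi-1)\equiv0\pmod{(\lambda_1,\dots,\lambda_r,a_1,\dots,a_l,\pi^k)}.
\]
Indeed, modulo this ideal we have $\chi^\nu=\chi\varepsilon\varepsilon'=1$, and $w=\chi-1$ is divisible by $\pi\nu$. So $0=(1+w)^\nu-1=\nu w(1+\pi y)$ for some $y$.

(b) Let $Z$ be a complex of topologically free $\Lambda$-modules on which $b_1,\dots,b_l\in\Lambda$ act null-homotopically. Then $Z$ is a direct summand of its tensor product with the Koszul complex of $(b_j)$. For a torsion module $N$, let $N_0,\dots,N_l$ be its Koszul homology modules, which are killed by all the $b_j$. Then $H^i(Z\otimes N)$ embeds in a successive extension of subquotients of the modules $H^{i+j}(Z\otimes N_j)$, $0\le j\le l$.

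We prove 1. Let $(b_j)$ consist of the $\lambda_j$ and of the finitely many coefficients of $\chi-1$ that are not divisible by $\pi\nu$. By Lemma \ref{lm:htpy}, we can apply (b) to $Z=C^\bullet(G,\chi)$. By (a), $G$ acts trivially on $\nu N_j$. So Lemma \ref{lm:triv} and \eqref{eq:poinc} give a natural map
\[
H^{i+j}(G,\nu N_j)\to(\nu N_j)^{\oplus\binom r{i+j}}
\]
whose kernel is killed by a power of $\pi$ independent of $N$. Since $\nu$ kills $N_j/\nu N_j$, the first assertion follows. Each $b_j$ is obtained by applying a $B$-linear form on $\cO(G)$ to $\chi-1$, so it acts $R$-linearly if $G$ does. Then the $N_j$ are finite $R$-modules, and all the maps above are $R$-linear. The property that $\pi^cH$ is finite passes to subquotients of $H$, and it passes to extensions if the constants are added. This proves the second assertion.

For an ideal $J\subseteq\Lambda$, let $\bar J$ be the intersection of $\Lambda$ with the closure of $J[1/\pi]$ in $\Lambda[1/\pi]$. Then $\Lambda/\bar J$ is $\pi$-adic. In case 2, $\chi$ is trivial over $\Lambda/\bar J_\chi$, so this ring is zero. Hence $J_\chi[1/\pi]$ meets $1+\pi\Lambda$, and $J_\chi$ contains a power of $\pi$. Now 2 follows from Lemma \ref{lm:htpy}.

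In case 3, the coefficients of $\chi-1$ lie in $\bar J_{\chi f}$. So we can find finitely many $a_j\in\Lambda$ and an integer $c$ such that $\pi^ca_j\in J_{\chi f}$ and $\chi\equiv1$ modulo $(a_1,\dots,a_l,\pi\nu)$. Here we choose $\varepsilon$ to factor through $f$, so that $\lambda_j\in J_{\chi f}$. Apply (b) to the cone of $f^*$ and to the elements $\lambda_j$ and $\pi^ca_j$. By (a), $G$ acts trivially on $\pi^c\nu N_j$. So 3 follows from Lemma \ref{lm:triv}.
\end{proof}

\begin{cor}\label{cor:key}
Let $f:H\to G$ be an isogeny of groups of rank one, let $v$ be a character of $H$ and let $h\ge1$. Assume the following condition.
\begin{enumerate}
\item[$(*)$] If $\psi$ is a character of $G$ over a nonzero $\pi$-adic $B$-algebra and $(\psi f)\cdot v^n=1$ with $0\le n<h$, then $n=0$ and $\psi=1$.
\end{enumerate}
Let $L$ be a $\pi$-torsion free complete $\Lambda$-module on which $G^r$ acts through a character of $G^r_\Lambda$. Then pullback to the summand $n=0$ is an isogeny
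\[
C^\bullet(G^r,L)\to\bigoplus_{0\le n_1,\dots,n_r<h}C^\bullet(H^r,f^*L\otimes v_1^{n_1}\cdots v_r^{n_r}).
\]
\end{cor}
\begin{proof}
Apply $(*)$ to each factor of $G^r$. This verifies the hypothesis of Proposition \ref{pr:key}.3 for the summand $n=0$, and that of Proposition \ref{pr:key}.2 for the other summands. Tensor with $L/\pi^k$ and use Lemma \ref{lm:nak}.
\end{proof}

\section{The group \textit{G} and its characters}

In this section, we show that Section 2 applies to the group $G$ of Construction \ref{con:env}. Let $B$ be a coefficient ring. We will use the following fact for a $\pi$-torsion free $\cO$-algebra $S$:
\begin{equation}\label{eq:dwork}
\text{every sequence in }\textstyle\prod_{k\ge0}\pi^{k+1}S\text{ is the ghost vector of an element of }W(S).
\end{equation}
Indeed, one solves inductively for components in $\pi S$, using $i+q^{k-i}\ge k+1$.

For an element $a$, put
\[
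\exp_a(x)=\sum_{j\ge1}a^{j-1}x^j/j!,\qquad\log_a(x)=\sum_{j\ge1}(-a)^{j-1}x^j/j.
\]
These are inverse isomorphisms between the formal group laws $x+y$ and $x+y+axy$. The functions $\zeta_k=w_k(z)$ on $G$ satisfy $u^{q^k}=1+d_k\zeta_k$, and $\zeta_k$ obeys the second law with $a=d_k$. Since $d_k$ is nilpotent modulo $\pi$, the series
\[
\ell_k=q^{-k}\log_{d_k}(\zeta_k)
\]
converges in $\cO(G_B)[1/\pi]$. It is additive, and $d_k\ell_k=\log u$.

\begin{prop}\label{pr:rank}
The group $G_B$ has rank one, and the $\ell_k$ generate the $B[1/\pi]$-module $\Hom(G_B,\Ga)[1/\pi]$.
\end{prop}
\begin{proof}
We have $d_{k+1}=d_k^q+\pi\cdot(\text{unit})$. This has two consequences. First, there is $m\ge1$ with $d_k\in\pi B^\times$ for all $k\ge m$. Second, $d_l$ is a unit multiple of $\pi$ modulo $d_k$ for $l>k$. So the $d_k$ are pairwise comaximal in $B[1/\pi]$.

Put $t=d_0\cdots d_{m-1}$. For $k<m$, let $t_k$ be this product with $d_k$ omitted. For $k\ge m$, let $t_k=td_k^{-1}\in\pi^{-1}B$. The formulas
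\[
u=\exp(\pi^2tx),\qquad\zeta_k=\exp_{d_k}(q^k\pi^2t_kx)
\]
define functions on $\Ga^\sharp$, and $\zeta_k$ is divisible by $\pi^{k+1}$. By \eqref{eq:dwork}, they define a homomorphism $\varepsilon:\Ga^\sharp\to G_B$. It satisfies $\ell_k\varepsilon=\pi^2t_kx$.

Choose $\alpha_k\in B[1/\pi]$ with $\sum_{k<m}\alpha_kt_k=1$, and put $\ell=\sum_{k<m}\alpha_k\ell_k$. Then $\ell\varepsilon=\pi^2x$. From $d_j\ell_j=d_k\ell_k$ we get $t_k\ell_j=t_j\ell_k$ for $j,k<m$. Hence $\ell_k=t_k\ell$ for $k<m$.

Let $\nu$ be a power of $q$ so large that $\nu\pi^{-2}\ell\in p\cO(G_B)$ and that the series $\nu\log_{d_k}$ $(k<m)$ have coefficients in $p^2B$. Then $\nu\pi^{-2}\ell$ has divided powers, so it defines a homomorphism $\varepsilon':G_B\to\Ga^\sharp$ with $\varepsilon'\varepsilon=[\nu]$. For $k<m$,
\[
\zeta_k\circ\varepsilon\varepsilon'=\exp_{d_k}(\nu\log_{d_k}\zeta_k)=\zeta_k\circ[\nu].
\]
A point of $G$ in a $\pi$-adic $B$-algebra is determined by $\zeta_0,\dots,\zeta_{m-1}$. So $\varepsilon\varepsilon'=[\nu]$. Finally, $\Hom(\Ga^\sharp,\Ga)=Bx$, so $\ell$ generates $\Hom(G_B,\Ga)[1/\pi]$.
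\end{proof}

\begin{rem}\label{rem:isog}
The endomorphism ring of $\Ga^\sharp$ is $B$. So a homomorphism $f$ between groups of rank one is an isogeny as soon as $f^*$ is surjective on $\Hom(-,\Ga)[1/\pi]$.
\end{rem}

Let $W[F]$ be the kernel of $F$ on $W$. Give $z_i$ the degree $q^i$. By Lemma \ref{lm:flat}, the coordinate ring of $W[F]$ has a basis of monomials $e_n$, one in each degree $n\ge0$. The Frobenius of $\cO(G)$ induces the homomorphism
\[
F:G_B\to G_{\phi_*B},\qquad(u,z)\mapsto(u^q,Fz).
\]

\begin{prop}\label{pr:char}
Suppose that $d$ is a unit in $B[1/\pi]$. Then $F:G_B\to G_{\phi_*B}$ is an isogeny, and it satisfies $(*)$ with $v=u$ and $h=q$.
\end{prop}
\begin{proof}
The pullback of $\ell_k$ under $F$ is $q\ell_{k+1}$, and $\ell_0=d^{-1}d_1\ell_1$. So $F$ is an isogeny by Remark \ref{rem:isog}.

Let $\Lambda\ne0$ be a $\pi$-adic $B$-algebra, and suppose that $(\psi F)\cdot u^n=1$ over $\Lambda$ with $0\le n<q$. We work with fpqc sheaves over $\Lambda/\pi^k$ for all $k$. Give $\Gm\times W$ the group law of Construction \ref{con:env}. The homomorphism
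\[
\Psi:\Gm\times W\to W^\times,\qquad(u,z)\mapsto[u]^{-1}(1+\xi z)
\]
has kernel $G$. The equation $\Psi(u,z)=y$ can be written as $[u]-\xi(zy^{-1})=y^{-1}$, so $\Psi$ is surjective by Lemma \ref{lm:flat}. Put
\[
\widetilde G=\Psi^{-1}(1+W[F])=\{(u,z):[u^q]=1+F\xi\cdot Fz\}.
\]
The map $(u,z)\mapsto(u^q,Fz)$ is a surjection from $\widetilde G$ onto the base change of $G_{\phi_*B}$. The character $\widetilde\psi(u,z)=\psi(u^q,Fz)u^n$ of $\widetilde G$ is trivial on $G$. So $\widetilde\psi=\omega\Psi$ for a unique character $\omega$ of $1+W[F]$.

Letting $k$ vary, write $\omega(1+z)=\sum_ja_je_j(z)$ with $a_j\in\Lambda$. For $z\in W[F]$ we have $\widetilde\psi(1,z)=1$ and $\Psi(1,z)=1+\xi z=1+[d]z$. Hence $\sum_ja_jd^je_j=1$. Since $d$ is a nonzerodivisor in $\Lambda$, we get $\omega=1$, and so $\widetilde\psi=1$. Restriction to $\mu_q\times\{0\}\subseteq\widetilde G$ gives $n=0$. Then $\psi=1$ by surjectivity.
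\end{proof}

\begin{cor}\label{cor:char}
Suppose that $\xi\in\pi W(B)^\times$. Let $\psi$ be a character of $G$ over a nonzero $\pi$-adic $B$-algebra. If $\psi^{q^l}u^n=1$ with $0\le n<q^l$, then $n=0$ and $\psi=1$.
\end{cor}
\begin{proof}
On $\pi$-adic $B$-algebras $S$, both $G_B$ and $G_{\phi_*B}$ are the group of those $u$ with $[u]\in1+\pi W(S)$. Under this identification, $F=[q]$. Write $n=n_0+qn_1$ with $0\le n_0<q$. Proposition \ref{pr:char} gives $n_0=0$ and $\psi^{q^{l-1}}u^{n_1}=1$. We conclude by induction on $l$.
\end{proof}

\section{The Hodge--Tate comparison and finiteness}

In this section, we first describe the cohomology of $\cO_\prism/d$. Next, we prove the finiteness theorem. The generator $d$ trivializes the Breuil--Kisin twists, so we omit them.

\begin{thm}\label{th:ht}
Let $U=\Spf R$ be framed, and put $\bar H^i=H^i((U/A)_{\prism_E},\cO_\prism/d)$.
\begin{enumerate}
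\item The Bockstein map induces isomorphisms $\Omega^i_{R/(A/d)}[1/\pi]\cong\bar H^i[1/\pi]$, and the $\pi$-power torsion of each $\bar H^i$ is bounded.
\item If $E\ne\Qp$, $r\ge1$ and $R\ne0$, then $\bar H^2$ is not a finitely generated $R$-module.
\end{enumerate}
\end{thm}
\begin{proof}
Modulo $d$ we have $\xi=V(\text{unit})$, so $G=W[F]$. Thus $\bar H^i=H^i(W[F]^r,R)$ with trivial action. Apply Proposition \ref{pr:rank} to the prism $(\cO[[y]],y-\pi)$ with $\delta(y)=0$, and to its quotient $\cO$. We get an isogeny $\varepsilon:\Ga^\sharp\to W[F]$ over $\cO$ such that $z_0\varepsilon$ is a nonzero multiple of $x$. By Lemma \ref{lm:triv} for the modules $R/\pi^k$ and passage to the limit, the map
\[
\varepsilon^*:\bar H^i\to\textstyle\bigwedge^i(Rx_1\oplus\dots\oplus Rx_r)
\]
has kernel and cokernel killed by a power of $\pi$. The Bockstein derivation $R\to\bar H^1$ sends $T_j$ to $T_j(u_j-1)/d$, that is, to $T_j$ times the function $z_0$ on the $j$-th factor. Since $\varepsilon^*$ is multiplicative and $R$ has bounded torsion, 1 follows.

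For 2, we compute in the coordinate ring of $W[F]$ over $\cO$. In the relation $w_k(z)=0$ $(k\ge1)$, induction shows that $\pi^{k-1}z_{k-1}^q$ is the term with $i<k$ whose coefficient of $z_0^{q^k}$ has strictly smallest valuation. Hence $z_k$ is a unit multiple of $z_0^{q^k}/\pi^{(q^k-1)/(q-1)}$. So, up to units,
\[
e_n=z_0^n/\pi^{\sum_{i\ge1}\lfloor n/q^i\rfloor}.
\]
Let $n=pq^k$ and $0<j<n$, and put $I=\{i\geq1:p^i\mid n,\ p^i\nmid j\}$. The coefficient of $e_j\otimes e_{n-j}$ in the coproduct of $e_n$ has $\pi$-adic valuation
\[
e_E\,|I|-|\{i\in I:f_E\mid i\}|.
\]
The set $I$ contains $f_Ek+1$, so this number is positive if $E\ne\Qp$. Hence all the $e_{pq^k}$ are additive modulo $\pi$, and $H^1(W[F],\mathbf F_q)$ has infinite dimension.

The normalized complex of $W[F]$ over $\cO$ is the completed sum of its graded pieces, which are finite complexes of finite free modules. Its $H^1$ is $\cO z_0$. It follows that
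\begin{equation}\label{eq:summ}
C^\bullet(W[F],\cO)\text{ has infinitely many summands }[\cO\xrightarrow{\pi^a}\cO],\ a\ge1,\text{ in degrees }1,2.
\end{equation}
So $\bar H^2$ surjects onto $(R/\pi)^l$ for every $l$.
\end{proof}

\begin{thm}\label{th:fin}
Suppose that $A$ is Noetherian and $X$ is proper. For every crystal $M$ and every coefficient ring $B$, the complex $R\Gamma_E(X/A,M)_B[1/\pi]$ is perfect over $B[1/\pi]$, of Tor-amplitude in $[0,2r]$. Its formation commutes with every base change $B\to B'$ of coefficient rings.

In particular, these complexes define a perfect complex $\cK(X,M)$ on the generic fiber of $\Spf A$.
\end{thm}
\begin{proof}
Every coefficient ring is an algebra over one of the Noetherian rings $B_n$. So we may assume that $B$ is Noetherian, provided that we allow arbitrary $B'$. Let $Q_B$ be as in Remark \ref{rem:bc}. Its terms are complete and flat over $B$.

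\medskip\noindent
\textbf{Claim.} For each $i$ there is $c$ such that, for every finite torsion $B$-module $N$, the module $\pi^cH^i(Q_B\otimes N)$ is finitely generated, and is zero if $i>2r$.
\medskip

Fix a finite framed cover $\mathfrak U$ of $X$. Let $\pi^kN=0$, and take $n$ as in Lemma \ref{lm:inv}. For an intersection $U$ of members of $\mathfrak U$, put $\cH^b(U)=H^b((U/A)_{\prism_E},M\otimes N)$. We use the spectral sequence
\[
\check H^a(\mathfrak U,\cH^b)\Longrightarrow H^{a+b}(Q_B\otimes N).
\]
A framing of $U$ makes the complex of Proposition \ref{pr:local}.1 linear over the Noetherian ring $R_n$. Passing to an affine open $\Spf R'\subseteq U$ amounts to the flat base change $R_n\to R'_n$. By Construction \ref{con:char} and Proposition \ref{pr:key}.1, there is $c_b$, independent of $N$ and $k$, such that $\mathcal G(U)=\pi^{c_b}\cH^b(U)$ is finite over $R_n$, and is zero if $b>r$.

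The $R_n$-module structure depends on the framing. However, on $\fm^l\mathcal G/\fm^{l+1}\mathcal G$ the element $\tilde a\otimes1$ acts as $\tau(a)$ by Lemma \ref{lm:inv}, and $\tau(a)$ does not depend on the framing. So these finitely many graded pieces glue to coherent sheaves on the scheme
\[
X\otimes_{A/d,\ a\mapsto a^{q^n}}B/\fm.
\]
This scheme is proper of relative dimension $r$ over $B/\fm$, and $\mathfrak U$ induces an affine cover of it. Hence $\check H^a(\mathfrak U,\mathcal G)$ is finite over $B$, and is zero for $a>r$. As $\pi^{c_b}$ kills $\cH^b/\mathcal G$, the claim follows.

\medskip
By the claim and Lemma \ref{lm:nak}, some $\pi^cH^i(Q_B)$ is finite for each $i$. For $i>2r$, they also show that one power of $\pi$ kills $H^i(Q_B\otimes N)$ for all finite $\pi$-torsion free $N$. By extensions and filtered colimits, one power of $\pi$ kills it for all $B$-modules $N$.

The cohomology of $Q_B[1/\pi]$ is therefore finite and lies in degrees $[0,2r]$. Choose a resolution by finite free modules in degrees $\le2r$, and clear denominators starting from the top degree. We get a complex $P$ of finite free $B$-modules in degrees $\le2r$ and an isogeny $P\to Q_B$. Let $Z$ be its cone.

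We show by descending induction on $i$ that one power of $\pi$ kills $H^i(Z\otimes N)$ for all $B$-modules $N$. We have just seen this for $i>2r$. In general, choose an exact sequence $0\to N_1\to N_0\to N\to0$ with $N_0$ free. The terms of $Z$ are flat, so
\[
H^i(Z)\otimes N_0\to H^i(Z\otimes N)\to H^{i+1}(Z\otimes N_1)
\]
is exact. This gives the induction step.

So $P[1/\pi]\otimes N\to Q_B[1/\pi]\otimes N$ is a quasi-isomorphism for every $N$. Hence $P[1/\pi]$ has Tor-amplitude in $[0,2r]$, and it is perfect. Finally, Lemma \ref{lm:nak} applied to $Z\hot_BB'$ shows that $P\otimes_BB'\to Q_{B'}$ is an isogeny.
\end{proof}

\section{Relation to Frobenius descent and crystalline cohomology}

In this section, we apply Corollary \ref{cor:key} twice. We do not assume that $A$ is Noetherian or that $X$ is proper. Let $\phi^*M$ be the crystal $C\mapsto M(C)\otimes_{C,\phi}C$. The semilinear map $M\to\phi^*M$ induces a $B$-linear map
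\[
\phi:R\Gamma_E(X/A,M)_{\phi_*B}\to R\Gamma_E(X/A,\phi^*M)_B.
\]

\begin{thm}\label{th:frob}
If $d$ is a unit in $B[1/\pi]$, this map is an isogeny.
\end{thm}
\begin{proof}
By a finite \v Cech cover, we may assume that $X=\Spf R$ is framed. Put $R'=\wR\hot_A\phi_*B$ and $L=M(\wR)\hot_A\phi_*B$. The relative Frobenius $R'\to\wR\hot_AB$ is free with basis $T^n$ $(0\le n_j<q)$, as one checks modulo $\fm$. So
\[
(\phi^*M)(\wR)\hot_AB=\bigoplus_{0\le n_j<q}L\cdot T^n,
\]
and $G^r_B$ acts on $L\cdot T^n$ as on $F^*L\otimes u^n$. Under Proposition \ref{pr:local}, our map is the map of Corollary \ref{cor:key} for $F:G_B\to G_{\phi_*B}$. The hypotheses of that corollary hold by Construction \ref{con:char} and Proposition \ref{pr:char}.
\end{proof}

\begin{cor}
Suppose that $A$ is Noetherian and $X$ is proper. Then $\phi^*\cK(X,M)\to\cK(X,\phi^*M)$ is an isomorphism away from $d=0$. In particular, an isomorphism $\phi^*M[1/d]\cong M[1/d]$ induces an isomorphism $\phi^*\cK(X,M)\cong\cK(X,M)$ away from $d=0$.
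\end{cor}

Next we construct a functor from a crystalline site to the $E$-typical site. Passing from a thickening to its Witt ring is an idea from \cite{BL22a,BL22b}.

\begin{con}\label{con:crys}
Let $B$ be a coefficient ring. Choose $j$ with $\pi^{q^j},d^{q^j}\in pB$, and put $m=j+2$. Then $a\mapsto a^{q^j}$ is a ring map $A/d\to B/p$. Let $Y=Y_j$ be the base change of $X$ along it. This is a smooth scheme over $B/p$.

Consider the triples $(S,J,y)$, where $S$ is a $\pi$-adic $B$-algebra, $J\ni p$ is a divided power ideal of $S$, and $y:\Spec(S/J)\to Y$ is a map over $B/p$. The \v Cech--Alexander nerves of local smooth liftings of $Y$ consist of such triples. So finite locally free crystals on $(Y/B)_{\rm crys}$, and their cohomology, can be computed on the category of these triples.

The pair $(W(S),\pi)$ is a prism. Since $FV=\pi$, the map $a\mapsto[a^q]$ is a ring map $S\to W(S)/\pi$. For $a\in J$, the element $a^{q^{k+2}}$ is divisible by $(q^{k+2})!$, hence by $\pi^{k+2}$. So $[a^{q^2}]\in\pi W(S)$ by \eqref{eq:dwork}. We obtain a ring map
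\[
S/J\to W(S)/\pi,\qquad a\mapsto[a^{q^2}],
\]
and hence maps $\Spec(W(S)/\pi)\to Y\to X$. For $a\in A$ we have $s\phi^m(a)=F^ms(a)\equiv[a^{q^m}]\pmod\pi$. Therefore $W(S)$, with the $A$-algebra structure $s\phi^m$, is an object of $(X/A)_{\prism_E}$.

The modules $M_{\rm crys}(S)=M(W(S))\otimes_{W(S)}S$ form a crystal on $(Y/B)_{\rm crys}$. The projections $W(S)\to S$ induce a $B$-linear map
\[
c_j:R\Gamma_E(X/A,M)_{\phi^m_*B}\to R\Gamma_{\rm crys}(Y/B,M_{\rm crys}).
\]
\end{con}

\begin{thm}\label{th:crys}
The map $c_j$ is an isogeny.
\end{thm}
\begin{proof}
We may assume that $X=\Spf R$ is framed. Let $S$ be the completely \'etale $B[T^{\pm1}]^\wedge$-algebra that lifts $Y$. Let $\Gm^\sharp$ be the divided power hull of $1$ in $\Gm$, with coordinate $v$. The \v Cech--Alexander complex of $S$ is $C^\bullet((\Gm^\sharp)^r,M_{\rm crys}(S))$.

There is a morphism $\wR\to W(S)$ in the site with $T_i\mapsto[T_i^{q^2}]$. It induces a map $R'=\wR\hot_A\phi^m_*B\to S$, which modulo $\pi$ is the relative $q^2$-Frobenius. So $S$ is free over $R'$ with basis $T^n$ $(0\le n_i<q^2)$. On \v Cech nerves it induces the homomorphism
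\[
f:\Gm^\sharp\to G_{\phi^m_*B},\qquad u\circ f=v^{q^2}.
\]
Here $F^m\xi\in\pi W(B)^\times$, since $s\phi^m:A\to W(B)$ is a map of prisms. Thus $c_j$ is the map of Corollary \ref{cor:key} for $f$, $v$ and $h=q^2$. We check the hypotheses.

The maps $x\mapsto\exp(p^2x)$ and $v\mapsto p^2\log v$ show that $\Gm^\sharp$ has rank one, and that $\log v$ generates $\Hom(\Gm^\sharp,\Ga)[1/\pi]$. Since $f^*\log u=q^2\log v$, the map $f$ is an isogeny by Remark \ref{rem:isog}.

Suppose that $(\psi f)\cdot v^n=1$ with $0\le n<q^2$. Raising to the power $q^2$, we see that $\psi^{q^2}u^n$ is trivial after composition with $f$. As $f$ is an isogeny, this character is killed by a power of $q$. It is therefore trivial, by Corollary \ref{cor:char}. A second application of that corollary gives $n=0$ and $\psi=1$.
\end{proof}

Taking $A=B=\cO$ and $d=\pi$, we obtain the case of a ramified discrete valuation ring.

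\begin{cor}
For a smooth separated scheme $X$ of finite type over $\mathbf F_q$, there is a natural isogeny from $R\Gamma_E(X/\cO)$ to the completed scalar extension to $\cO$ of the crystalline cohomology of $X$.
\end{cor}

\begin{rem}\label{rem:cj}
Let $M=\cO_\prism$, and let $\mathrm{Fr}:Y_j\to Y_{j+1}$ be the relative $q$-Frobenius. Then $F:W(S)\to W(S)$ is a morphism from the prism attached to $(S,J,y)$ to the one attached to $(S,J,\mathrm{Fr}\circ y)$. It is also the Frobenius of $W(S)$. Hence $c_j\circ\phi=\mathrm{Fr}^*\circ c_{j+1}$. Also, $c_j$ for $\phi_*B$ equals $c_{j+1}$ for $B$, because $\phi(a)^{q^j}=a^{q^{j+1}}$ in $B/p$.
\end{rem}

\section{Relation to the results of Bhatt--Scholze, Kisin and Kisin--Ren}

In this section, we identify the complex $\cK=\cK(X,\cO_\prism)$ over the open disc. We then show that Theorem \ref{th:fin} does not hold over $A$ or over $A[1/p]$.

Let $K$ be a complete discretely valued extension of $E$ with perfect residue field $\kappa$ and uniformizer $\varpi$. Let $W_0$ be the ring of $p$-typical Witt vectors of $\kappa$, and put $K_E=W(\kappa)[1/\pi]$. Let $X$ be smooth and proper over $\cO_K$. Put
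\[
D=D^i=H^i_{\rm crys}(X_\kappa/W_0)\otimes_{W_0}K_E.
\]
Let $\phi_D$ be the $E$-linear extension of the $f_E$-th power of the crystalline Frobenius. The space $D_K=D\otimes_{K_E}K=H^i_{\rm dR}(X_K)$ carries the Hodge filtration.

\begin{defi}
A \emph{disc prism} for $K$ is a prism $A=W(\kappa)[[x]]$ over $W(\kappa)$ with $\phi(x)\in xA$, together with an isomorphism $A/d\cong\cO_K$ over $W(\kappa)$. There are two main examples.
\begin{enumerate}
\item The \emph{Breuil--Kisin prism} $A_{\rm BK}$ has $\phi(x)=x^q$, and $d$ is the minimal polynomial of $\varpi$ over $K_E$.
\item The \emph{Lubin--Tate prism} has $\phi(x)=[\pi](x)$ and $d=[\pi](x)/x$, for a Lubin--Tate group law attached to $\pi$. The group $\Gamma=\cO^\times$ acts on it by $x\mapsto[\gamma](x)$.
\end{enumerate}
\end{defi}

The generic fiber of a disc prism is the open unit disc $\mathbf D$ over $K_E$, on which $\phi$ is finite and flat. The divisors $Z_n=\{d_n=0\}$ are disjoint and form a locally finite family. Let $\widehat A$ be the $d$-adic completion of $A[1/\pi]$. It is a discrete valuation ring, and it is canonically a $K$-algebra.

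\begin{defi}
Let $\cM(D)$ be the vector bundle on $\mathbf D$ obtained by modifying $D\otimes\cO_{\mathbf D}$ along the $Z_n$ as follows. Along $Z_0$ we take the lattice $\Fil^0(D_K\otimes_K\widehat A[1/d])$. Along $Z_n$ we take its pullback by $\phi^n$, using the identification $\phi_D^n:\phi^{n*}(D\otimes\cO_{\mathbf D})\cong D\otimes\cO_{\mathbf D}$.
\end{defi}

For $E=\Qp$ and $A_{\rm BK}$, this is the construction of Section 1.2 of \cite{Kis06}. For the Lubin--Tate prism it is that of Section 2.2 of \cite{KR09}. For other Frobenius lifts, see Cais--Liu \cite{CL16}.

\begin{thm}\label{th:kr}
For every disc prism and every $i$, there is a $\phi$-equivariant isomorphism
\[
\cH^i(\cK)\cong\cM(D^i),
\]
functorial in $X$. For the Lubin--Tate prism and $X$ defined over $W(\kappa)$, it is $\Gamma$-equivariant.
\end{thm}

The proof uses two maps, which we construct first.

\begin{con}\label{con:theta}
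Let $A'$ be any prism over $W(\kappa)$ with a $W(\kappa)$-algebra map $\cO_K\to A'/d$, and let $B$ be a coefficient ring for $A'$. For large $j$, the map $\cO_K\to B/p$ of Construction \ref{con:crys} factors through $\kappa$. Crystalline base change (Theorem 7.8 of \cite{BO78}) and $\phi_D^j$ then identify $H^i_{\rm crys}(Y_j/B)[1/\pi]$ with $D\otimes B[1/\pi]$. By Theorem \ref{th:crys}, we can define
\[
\theta=\phi^m\circ c_j^{-1}:D\otimes_{K_E}B[1/\pi]\to H^i(R\Gamma_E(X_{A'}/A')_B)[1/\pi].
\]
By Remark \ref{rem:cj}, $\theta$ is independent of $j$ and commutes with Frobenius. It is natural in $X$, $A'$ and $B$. For a disc prism, we obtain a map $\theta:D\otimes\cO_{\mathbf D}\to\cH^i(\cK)$. By Theorem \ref{th:frob}, it is an isomorphism away from $\bigcup_nZ_n$.
\end{con}

\begin{con}
Let $(\fS=W_0[[x]],\mathsf E)$ be the usual Breuil--Kisin prism, with Frobenius $\phi_p(x)=x^p$ and with $\mathsf E$ the minimal polynomial of $\varpi$ over $W_0$. Let $A=A_{\rm BK}$. Then $\mathsf E=dd'$ in $A$, with $d'(\varpi)\ne0$.

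Let $C$ be an $\fS$-flat object of the usual prismatic site of $X$. Then $C\otimes_\fS A$, with the $\cO$-linear extension of $\phi_p^{f_E}$, is a prism over $A$. Its quotient by $d$ is $C/\mathsf E$, so it is an object of $(X/A)_{\prism_E}$. The flat objects compute the usual prismatic cohomology, by the proof of Proposition \ref{pr:local}. So we get a natural $\phi$-equivariant map
\[
\iota:R\Gamma_E(X/A)\to R\Gamma_\prism(X/\fS)\otimes_\fS A.
\]
It induces a map $\iota:\cK\to\cK_p$ of perfect complexes on $\mathbf D$.
\end{con}

The target is known. The module $H^i_\prism(X/\fS)[1/p]$ is Kisin's module of the crystalline representation $H^i_{\text{\'et}}(X_{\bar K},\Qp)$, whose filtered isocrystal is $H^i_{\rm crys}$ with the Hodge filtration (Theorem 1.8 of \cite{BS22}, Theorem 1.1 of \cite{BMS18} and Proposition 2.1.12 of \cite{Kis06}). Thus $\cH^i(\cK_p)$ is, functorially in $X$, the scalar extension to $K_E$ of Kisin's bundle. It is the modification of $D\otimes\cO_{\mathbf D}$ by the Hodge filtration along the zeros of all the $\phi_p^n(\mathsf E)$. In particular, its lattice along $Z_0$ is $\Fil^0(D_K\otimes_K\widehat A[1/d])$.

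\begin{lem}\label{lm:iota}
The map $\iota:\cK\to\cK_p$ is an isomorphism near $Z_0$ and near the origin.
\end{lem}
\begin{proof}
Both complexes are perfect. So it suffices to show that $\iota$ is an isogeny over the coefficient rings $B=A/d$ and $B=A/x$. We check this on a framed open. Let $G_p$ be the group of Construction \ref{con:env} for $\Qp$ and $\fS$. Then $\iota$ is the pullback on the cochains of $\wR\hot B$ along the homomorphism $f:G_{p,B}\to G_B$ that preserves $u$. Both groups have rank one by Proposition \ref{pr:rank}.

Let $B=A/d$. Then the actions are trivial. For both groups $\ell_k=0$ for $k\ge1$, so $\ell_0=z_0$ generates $\Hom(-,\Ga)[1/\pi]$. We have $f^*z_0=d'(\varpi)z_0$. So $f$ is an isogeny, and Lemmas \ref{lm:triv} and \ref{lm:nak} apply.

Let $B=A/x$. Then $\log u$ is a generator for both groups, so $f$ is an isogeny. As $A\to B$ is a $\delta$-map sending $d$ into $\pi B^\times$, we have $\xi\in\pi W(B)^\times$. A character $\psi$ with $\psi f=1$ is killed by a power of $q$, so it is trivial by Corollary \ref{cor:char}. Hence Corollary \ref{cor:key} applies with $h=1$.
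\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kr}]
First let $A=A_{\rm BK}$. The value of $\iota\theta$ at the origin is an automorphism $\alpha$ of the $\phi$-module $D$, by Lemma \ref{lm:iota}. The difference $\iota\theta-\alpha$ is a $\phi$-equivariant map $D\to xD[[x]]$. Since $\phi_D$ is bijective, its image lies in $x^{q^n}D[[x]]$ for every $n$. So $\iota\theta=\alpha$. Put $\theta'=\theta\alpha^{-1}$, using this same $\alpha$ for every prism. Consider the following statement:
\begin{enumerate}
\item[$(**)$] The completion $\widehat\cH$ of $\cH^i(\cK)$ along $Z_0$ is free, and $\theta'$ identifies it with the lattice $\Fil^0(D_K\otimes_K\widehat A[1/d])$.
\end{enumerate}
It holds for $A_{\rm BK}$ by Lemma \ref{lm:iota} and the description of $\cH^i(\cK_p)$.

Now let $A$ be any disc prism. Choose a lift $c\in A$ of $\varpi$, and put $A'=A\{\frac{T-c}d\}$. Then $x\mapsto T$ defines a map of prisms $A_{\rm BK}\to A'$ compatible with the maps from $\cO_K$. The $d$-adic completion $\widehat A'$ of $A'[1/\pi]$ is nonzero and $d$-torsion free. So it is faithfully flat over both $\widehat A$ and $\widehat A_{\rm BK}$. The two resulting $K$-algebra structures agree on $K_E$ and modulo $d$, so they are equal.

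Apply Theorem \ref{th:fin} and Remark \ref{rem:bc} to the coefficient rings $A'/d^n$, and pass to the limit over $n$. We find that the complexes $\cK$ for $A$ and for $A_{\rm BK}$ have the same base change to $\widehat A'$. By flatness,
\[
\widehat\cH\otimes_{\widehat A}\widehat A'\cong\widehat\cH_{\rm BK}\otimes_{\widehat A_{\rm BK}}\widehat A'.
\]
So $\widehat\cH$ is free in all degrees. This isomorphism respects $\theta'$, as one sees modulo each $d^n$ from the naturality in Construction \ref{con:theta}. By faithful flatness, $(**)$ holds for $A$.

By Theorem \ref{th:frob}, the map $\phi^n:\phi^{n*}\cH^i(\cK)\to\cH^i(\cK)$ is an isomorphism away from $Z_0,\dots,Z_{n-1}$, and hence near $Z_n$. It is compatible with $\theta'$. So the lattice of $\cH^i(\cK)$ along $Z_n$ is the pullback of the lattice along $Z_0$. Away from the $Z_n$, the map $\theta'$ is an isomorphism. Thus $\theta'$ extends to an isomorphism $\cM(D)\cong\cH^i(\cK)$.

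Both $\theta$ and $\alpha$ are functorial in $X$. In the Lubin--Tate case, $\Gamma$ acts by automorphisms of the prism over $W(\kappa)$. So $\theta$, and hence $\theta'$, is equivariant for the trivial action on $D$.
\end{proof}

\begin{thm}\label{th:fail}
Suppose that $E\ne\Qp$.
\begin{enumerate}
\item For every nonzero prism $A$, the complex $R\Gamma_E(\mathbf P^1/A)$ is not perfect.
\item Let $A=A_{\rm BK}$, and let $X$ be nonempty, smooth and proper of relative dimension $r\ge1$ over $\cO_K$. Then some cohomology group of $R\Gamma_E(X/A)[1/p]$ is not finitely generated over $A[1/p]$.
\end{enumerate}
\end{thm}
\begin{proof}
For 1, cover $\mathbf P^1$ by two affine lines. By Construction \ref{con:env}, the cohomology of these lines and of their intersection is computed by the \v Cech nerves of $A[T]^\wedge$, $A[T^{-1}]^\wedge$ and $A[T^{\pm1}]^\wedge$. These nerves are compatibly graded, in the completed sense, with $T$ of degree one.

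The first nerve is generated by copies of $T$ and by Witt coordinates $z_i$ of degree $q^i$. So its part of degree zero is the constant ring $A$, and the same holds for the second nerve. For the third, the part of degree zero is $C^\bullet(G,A)$. Hence the fiber of $A\oplus A\to C^\bullet(G,A)$ is a direct summand of $R\Gamma_E(\mathbf P^1/A)$. Modulo $d$ we have $G=W[F]$. By \eqref{eq:summ}, the derived fiber of this summand at a maximal ideal of $A$ has infinite dimension. So it is not perfect.

For 2, suppose that all the cohomology groups are finitely generated over the principal ideal domain $A[1/p]$. The closed points of $\Spec A[1/p]$ are the classical points of $\mathbf D$, and by Remark \ref{rem:bc} the derived fibers of $R\Gamma_E(X/A)[1/p]$ are those of $\cK$. By Lemma \ref{lm:iota}, the cone of $\iota[1/p]$ has zero fiber at the origin. So its cohomology groups are finitely generated torsion modules. Therefore $\iota$ is bijective on $H^{2r}$ of the fibers at all but finitely many points.

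On the other hand, $D=D^{2r}$ is nonzero, and its filtration has the single jump $r$. Let $Z=\bigcup_nZ_n$, and let $Z'\supseteq Z$ be the set of zeros of all the $\phi_p^n(\mathsf E)$. By the proof of Theorem \ref{th:kr}, the map in question is the fiber of the inclusion
\[
D\otimes\cO_{\mathbf D}(rZ)\subseteq D\otimes\cO_{\mathbf D}(rZ').
\]
It vanishes at every point of $Z'\setminus Z$. The points of $Z_n$ have absolute value $|\varpi|^{1/q^n}$. If $f_E>1$, the zeros of $\phi_p^{f_En+1}(\mathsf E)$ therefore lie outside $Z$. If $e_E>1$, then $d'$ is nonconstant and prime to $d$, so the zeros of $\phi^n(d')$ lie outside $Z$. In both cases $Z'\setminus Z$ is infinite, which is a contradiction.
\end{proof}

\begin{rem}
No other construction can give an integral model of the bundles in Theorem \ref{th:kr} as in (2) of the introduction. Indeed, for a finite free $A$-module whose Frobenius is invertible after inverting $d$, the determinant of Frobenius is a unit times a power of $d$. So its order along $Z_0$ equals its $\pi$-adic valuation at the origin. For $\cM(D^2)$ with $X=\mathbf P^1$, these two numbers are $1$ and $[E:\Qp]$.
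\end{rem}

\begin{thebibliography}{BMS18}
\addcontentsline{toc}{section}{References}

\bibitem[Ber00]{Ber00} P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. 81 (2000).

\bibitem[BL22a]{BL22a} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL22b]{BL22b} B. Bhatt and J. Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[CL16]{CL16} B. Cais and T. Liu, \emph{On $F$-crystalline representations}, Doc. Math. 21 (2016).

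\bibitem[Dri21]{Dri21} V. Drinfeld, \emph{A 1-dimensional formal group over the prismatization of $\Spf\mathbf Z_p$}, arXiv:2107.11466.

\bibitem[GR24]{GR24} H. Guo and E. Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. 236 (2024).

\bibitem[Ito23]{Ito23} K. Ito, \emph{Prismatic $G$-displays and descent theory}, arXiv:2303.15814.

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[KR09]{KR09} M. Kisin and W. Ren, \emph{Galois representations and Lubin--Tate groups}, Doc. Math. 14 (2009).

\bibitem[Li21]{Li21} K. Li, \emph{Prismatic and $q$-crystalline sites of higher level}, arXiv preprint, 2021.

\bibitem[Mar25]{Mar25} S. Marks, \emph{Prismatic $F$-crystals and Lubin--Tate $(\varphi_q,\Gamma)$-modules}, Doc. Math. 30 (2025), 787--838.

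\bibitem[Ogu22]{Ogu22} A. Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem[Pha23]{Pha23} D. Pham, \emph{Prismatic $F$-crystals and $E$-crystalline Galois representations}, arXiv:2306.13205.

\bibitem[Tia21]{Tia21} Y. Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, arXiv:2109.00801.

\end{thebibliography}
\end{document}
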